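\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\def\O{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\GL{\mathrm{GL}}
\def\CH{\mathrm{CH}}
\def\Sym{\mathrm{Sym}}
\def\disc{\operatorname{disc}}
\def\R{\mathcal{R}}
\def\Rb{\overline{\mathcal{R}}}
\def\M{\mathcal{M}}
\def\Mb{\overline{\mathcal{M}}}
\def\Adm{\mathcal{A}dm}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\dd{\delta_{1:1}}

\title{The integral Chow rings of $\Rb_2$ and $\Rb_{2,1}$}
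\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give generators and relations for the integral Chow rings of the stacks $\Rb_2$ and $\Rb_{2,1}$ of stable Prym pairs of genus $2$, over every field of characteristic different from $2$. Over $\mathbb C$, we show that the integral Chow ring of $\Rb_{2,n}$ is finitely generated if and only if $n\le 5$.
\end{abstract}

MSC 2020: 14C15 (primary), 14H10

\tableofcontents

\section{Introduction}

A Prym pair is a smooth curve with a connected \'etale double cover. The moduli stack $\R_g$ of Prym pairs is compactified by admissible covers of stable curves, and intersection numbers are computed on this compactification $\Rb_g$.

For curves of genus $2$, the integral Chow ring of $\M_2$ is due to Vistoli \cite{Vis}. That of $\Mb_2$ is due to E. Larson \cite{Lar}, with a second proof by Di Lorenzo and Vistoli \cite{DV}, and that of $\Mb_{2,1}$ to Di Lorenzo, Pernice and Vistoli \cite{DPV}.

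For Prym pairs, the integral results in the literature concern smooth curves. Cela and Iribar L\'opez \cite{CIL} proved that, over an algebraically closed field of characteristic not $2$ or $3$,
\begin{equation}\label{eqn: CIL}
\CH^*(\R_2)=\frac{\Z[\lambda_1,\lambda_2,\gamma]}{(2\lambda_1,\,2\gamma,\,8\lambda_2,\,\gamma^2+\lambda_1\gamma,\,\lambda_1^2+\lambda_1\gamma)}.
\end{equation}
Cela and Landi \cite{CLI,CLII,CLIII} extended this to smooth hyperelliptic Prym pairs of every genus. With rational coefficients, the cohomology ring of $\Rb_2$ was determined by Krug \cite{Krug}, and Carasca and Redigolo \cite{CR} found non-tautological cycles on $\Rb_{2,n}$ for $n\ge12$.

This paper extends \eqref{eqn: CIL} to the whole of $\Rb_2$ and to $\Rb_{2,1}$, with no restriction on the field other than $2\neq0$. It also determines for how many marked points a finite presentation exists.

\subsection{Results and methods}

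Let $\Adm_n$ be the stack of connected admissible double covers of stable $n$-pointed curves of genus $2$, and let $\Rb_{2,n}$ be its rigidification along the covering involution (see \S\ref{sec: definitions}). The stack $\R_2$ of \cite{CIL} is open in $\Rb_2=\Rb_{2,0}$.

A stable curve $C$ of genus $2$ is a double cover of a conic $P$, which has a node exactly when $C$ has a separating node. The branch divisor $W$ in the smooth locus of $P$ has degree $6$. Our starting point extends the classical description of a $2$-torsion point by two Weierstrass points; see \cite{Krug} for a version on coarse spaces.

\begin{proposition}\label{prop: presentation}
The stack $\Rb_2$ is isomorphic to the stack of pairs $(C,A)$, where $C$ is a stable curve of genus $2$ and $A\subseteq W$ is a subscheme of length $2$.
\end{proposition}

\begin{notation}\label{not: classes}
We write $\lambda_1,\lambda_2$ for the Chern classes of the Hodge bundle, and set $\gamma=-c_1(\pi_*\O_A)$, where $\pi$ denotes the projection to the base.

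The curves $C_1\cup C_2$ with a separating node form two divisors. Along $\Delta_1$ the subscheme $A$ lies on the side of $C_1$, and the cover is trivial over $C_2$. Along $\Delta_{1:1}$ it meets both sides. Their classes are $\delta_1$ and $\dd$. We let $\theta\in\CH^2(\Rb_2)$ be the pushforward from $\Delta_1$ of the Hodge class of $C_1$, and we abbreviate
$$
\xi=\lambda_1+\dd-\delta_1-\gamma,\qquad \rho=2\lambda_1-\xi .
$$
\end{notation}

\begin{theorem}\label{thm: main}
Over any field $k$ of characteristic different from $2$,
$$
\CH^*(\Rb_2)=\Z[\lambda_1,\lambda_2,\gamma,\delta_1,\dd,\theta]/I,
$$
where $I$ is generated by
\begin{gather}
\delta_1\dd,\qquad \theta\dd,\qquad \xi\dd,\qquad 2\gamma\dd,\qquad \gamma\dd^2,\label{I1}\\
\delta_1(\delta_1+\lambda_1),\qquad \theta(\delta_1+\lambda_1),\qquad \gamma\delta_1-2\theta,\label{I2}\\
\gamma\theta-2(\lambda_1\theta-\lambda_2\delta_1),\qquad \theta^2+\lambda_1(\lambda_1\theta-\lambda_2\delta_1),\label{I3}\\
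\gamma(\gamma^2-\lambda_1^2+4\lambda_2)+6\lambda_1\theta-8\lambda_2\delta_1,\label{I4}\\
2\gamma\rho,\quad 8\lambda_1^2-16\lambda_2-2\xi^2,\quad 6\xi^2,\quad 4\lambda_2\gamma,\quad 4\lambda_2\rho,\quad 8\lambda_2(\xi-\delta_1),\label{I5}
\end{gather}
except that $6\xi^2$ is replaced by $2\xi^2$ when $k$ has characteristic $3$.
\end{theorem}

In Corollary \ref{cor: open} we recover \eqref{eqn: CIL} over all of these fields.

For the next statement, $\nu$ is the class of the line bundle of anti-invariant differentials of the cover. On $\Rb_{2,1}$ we also have the cotangent class $\psi$, and the class $\phi$ of the divisor over $\Delta_1$ where the marking lies on $C_2$. We abbreviate
$$
\alpha=\psi-\nu-\delta_1+\phi,\qquad \beta=2\psi+\nu-\lambda_1-\dd-\phi,\qquad \kappa=\psi^2-\lambda_1\psi+\lambda_2-\phi(\psi-\nu).
$$

\begin{theorem}\label{thm: pointed}
Over any field of characteristic different from $2$,
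$$
\CH^*(\Adm_0)=\CH^*(\Rb_2)[\nu]/(2\nu-\xi),\qquad \CH^*(\Rb_{2,1})=\CH^*(\Adm_0)[\psi,\phi]/J,
$$
where $J$ is generated by
\begin{gather}
\phi\dd,\quad \phi(\delta_1+\lambda_1),\quad \phi\alpha,\quad \phi\psi(\psi-\nu),\quad \theta-\psi\delta_1+\phi(2\psi-\lambda_1),\label{J1}\\
\kappa\delta_1,\qquad \kappa\phi,\qquad \kappa(\psi-\nu),\qquad \kappa(\psi-\gamma),\qquad 2\kappa\psi,\label{J2}\\
\gamma\dd,\qquad 2\alpha(\psi+\alpha-\beta)(\psi-\beta),\label{J3}\\
\alpha\beta(\psi+\alpha-\beta),\qquad \alpha\beta(\psi+\beta-\alpha),\qquad 2\beta(\psi+\beta-\alpha)(\psi-\alpha).\label{J4}
\end{gather}
\end{theorem}

One would like such a presentation for every $n$. The last theorem says exactly when there is one.

\begin{theorem}\label{thm: range}
Over $\mathbb C$, the ring $\CH^*(\Rb_{2,n})$ is finitely generated if and only if $n\le5$. For $n\ge6$ the vector space $\CH_1(\Rb_{2,n})\otimes\mathbb Q$ is infinite-dimensional.
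\end{theorem}

For $2\le n\le 5$ we prove that a finite presentation exists, but we do not compute it.

To prove Theorem \ref{thm: main}, we embed $\Rb_2$ in a smooth Artin stack $\Y$ by letting the branch points collide freely. Both the closure of $\Delta_1$ in $\Y$ and its complement have simple quotient presentations, and their Chow rings can be glued. We then remove the curves with a triple branch point. Gluing on an enlarged stack, and the use of twisted conics, follow \cite{DV,DPV}. The weighted equations we use go back to Horikawa \cite{Hor}.

\medskip
\noindent\textbf{Assumptions on Characteristic}: the base field $k$ is arbitrary of characteristic different from $2$, except in \S\ref{sec: range}, where $k=\mathbb C$.

\section{Presentation of the stack of stable genus 2 Prym pairs}

\subsection{Definitions}\label{sec: definitions}

An object of $\Adm_n$ is a stable $n$-pointed curve $C$ of genus $2$ with a connected admissible double cover $\widetilde C\to C$ that is \'etale over the smooth locus. We denote the covering involution by $\iota$. We use the following standard facts. The stacks $\Adm_n$ and $\Rb_{2,n}$ are smooth and proper Deligne--Mumford stacks, in which smooth curves are dense \cite{ACV}. The forgetful map identifies $\Adm_{n+1}$ with the universal twisted curve $[\widetilde C/\iota]$ over $\Adm_n$ \cite[\S8.1]{AGV}.

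For $n\ge1$, choosing a point of $\widetilde C$ over the first marking rigidifies $\iota$, so $\Adm_n\cong\Rb_{2,n}\times B\mu_2$. In particular $\Rb_{2,1}$ is the universal curve $\widetilde C$ over $\Adm_0$, and $\psi$ is its relative canonical class. This is the map to $\Adm_0$ used in Theorem \ref{thm: pointed}.

\begin{lemma}\label{lemma: normalization}
The stack $\Rb_2$ is the normalization of $\Mb_2$ in $\R_2$.
\end{lemma}

\begin{proof}
The stack $\Rb_2$ is smooth, and it is proper and quasi-finite over $\Mb_2$. So it suffices to show that it is representable over $\Mb_2$. An automorphism of the cover lying over $\mathrm{id}_C$ is the identity or $\iota$ over each component of $C$. If $C$ is reducible, it has two components, which meet in one or three points. The cover ramifies over an even number of these, so it is \'etale over at least one. The two choices therefore agree.
\end{proof}

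\subsection{Weighted models}

Let $\M$ be the stack of curves which, locally on the base, have the form
\begin{equation}\label{eqn: model}
C=\{Q(x_1,x_2)=ty,\ \ z^2=F(x_1,x_2,y)\}\subseteq\P(1,1,2,3).
\end{equation}
Here $t$ is a function on the base and $Q,F$ have degrees $2,6$. Wherever $t=0$ we require $\disc Q\ne0$ and $F(0,0,1)\neq0$. There is no other condition; in particular $F$ may vanish identically when $t\ne0$.

By adjunction, the coordinate ring of \eqref{eqn: model} is the canonical algebra of $C$. Hence the following objects are intrinsic: the subalgebra $R$ generated in degrees $\le2$, the Hodge bundle $E=R_1$, and the line bundle $Z$ of elements of degree $3$ and trace zero, which is spanned by $z$. Let $P$ be the stack-theoretic Proj of $R$. It equals $\P(E)=\operatorname{Proj}\Sym\, E$ where $t\ne0$. Where $t=0$, it consists of two lines meeting at a node $x_1=x_2=0$ with stabilizer $\mu_2$. Duality for the double cover $C\to P$ gives
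\begin{equation}\label{eqn: omega}
\omega_P\cong\O_P(-2)\otimes Z .
\end{equation}
Conversely, $R$ determines $Z$ by \eqref{eqn: omega}, and a section $F$ of $R_6\otimes Z^{-2}$ that is nonzero at the node determines $C$. Thus $\M$ is open in a vector bundle over the stack of algebras $R$. The latter has the variety of pairs $(Q,t)$ as a smooth atlas, obtained by choosing generators and a relation.

Every stable curve of genus $2$ lies in $\M$. Indeed, over an algebraically closed field, a stable curve without separating node is a double cover of $\P^1$ and we take $t=1$. A union of two Weierstrass cubics at their origins is
$$
x_1x_2=0,\qquad z^2=y^3+\textstyle\sum_{i=1}^3(b'_{2i}x_1^{2i}+b_{2i}x_2^{2i})\,y^{3-i}.
$$
In a family, the canonical algebra is flat and commutes with base change, so we can lift its generators and relations and complete the square in $z$. Therefore $\Mb_2\subseteq\M$ is the open substack where $F$ has no zero of order $\ge3$ on $P$.

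\begin{definition}
Let $\Y$ be the stack of pairs $(C,A)$, where $C$ is in $\M$ and $A$ is an effective relative Cartier divisor of degree $2$ on $P$, disjoint from the node, on which $F$ vanishes. We write $G$ for the quotient of $F$ by the equation of $A$, and $B\subseteq P$ for the zero scheme of $G$.
\end{definition}

Since $R_6\to\pi_*\O_A(6)$ is surjective, $\Y$ is open in a vector bundle over the relative Hilbert scheme of two points on the smooth locus of $P$. So $\Y$ is smooth and irreducible, and $t=0$ is a smooth divisor $\Y_1\sqcup\Y_{1:1}$. The two components are distinguished as in Notation \ref{not: classes}, and all the classes defined there make sense on $\Y$.

\begin{proof}[Proof of Proposition \ref{prop: presentation}]
Over $\Mb_2$, the stack $\Y$ is the relative Hilbert scheme of two points of the finite curvilinear scheme $W=\{F=0\}$. It is therefore finite over $\Mb_2$. Over $\M_2$, the map $\{w,w'\}\mapsto\O_C(w-w')$ identifies it with $\R_2$, since it is a bijection on the fibers of two finite \'etale covers (see \cite{CIL}). As $\Y$ is smooth and irreducible, Lemma \ref{lemma: normalization} concludes the proof.
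\end{proof}

\subsection{The two pieces of \texorpdfstring{$\Y$}{Y}}

Set $\Y^\circ=\Y\smallsetminus\Y_1$. The space $R_2$ embeds the coarse space of $P$ as a plane conic, so
$$
Y=\ker\big(R_2\to\pi_*\O_A(2)\big)
$$
is a line bundle on $\Y$. It is spanned by the equation of the line through $A$.

\begin{lemma}\label{lemma: open piece}
Let $H=\GL_2\times\Gm^2$, with standard representations $E,Y,D$, and put $Z=\det E\otimes D$. Let $\X$ be the quotient by $H$ of the space of triples
\begin{gather*}
f\in\Sym^2E\otimes Y^{-1}D,\qquad t\in D,\\
G=G_4+G_2y+cy^2\in(\Sym^4E\oplus\Sym^2E\otimes Y\oplus Y^2)\otimes YZ^{-2},
\end{gather*}
from which we remove
\begin{equation}\label{eqn: removed}
\{f=0\}\cup\{t=\disc f=0\}\cup\{t=c=0\}.
\end{equation}
Then $C=\{f=ty,\ z^2=yG\}$ and $A=\{y=0\}$ define an affine bundle $\X\to\Y^\circ$.
\end{lemma}

\begin{proof}
On $\Y^\circ$ the line through $A$ misses the node, so $E$ and $Y$ generate $R$. The kernel of $\Sym^2E\oplus Y\to R_2$ is a line bundle. We call it $YD^{-1}$ and write its inclusion as $(f,-t)$. The data $(E,Y,D,f,t)$ are equivalent to $(R,A)$, provided that $f\ne0$ and $(t,\disc f)\ne(0,0)$. Adjunction and \eqref{eqn: omega} give $Z=\det E\otimes D$. Finally, $F=yG$ for a unique $G\in R_4\otimes YZ^{-2}$, which is nonzero at the node exactly when $c\ne0$. The lifts of $G$ to a polynomial in $x_1,x_2,y$ form an affine bundle.
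\end{proof}

Over $\Y_1$, the curve is an ordered union of two Weierstrass cubics
\begin{equation}\label{eqn: cubics}
C_1:\ z^2=(w^2+a_2w+a_4)(w+e_2),\qquad C_2:\ z^2=w^3+b_2w^2+b_4w+b_6,
\end{equation}
and $A$ is cut out by the quadratic factor. Hence $\Y_1=[\mathbb A^6/K]$, where $K=(\mathbb G_a\rtimes\Gm)^2$ acts by changes of coordinates. Thus
$$
\CH^*(\Y_1)=\Z[a,b],
$$
where $a,b$ are the Hodge classes of $C_1,C_2$. A coefficient of index $i$ in \eqref{eqn: cubics} has weight $ia$, respectively $ib$. The $K$-equivariant Chow ring of any affine space on which $\Gm^2$ acts linearly is also $\Z[a,b]$.

\begin{lemma}\label{lemma: restrictions}
On $\Y^\circ$ we have $c_1(D)=\dd$ and $c_1(Y)=\xi$. On $\Y_1$ we have $c_1(Y)=2b$, $c_1(Z)=0$ and
$$
\lambda_1=-\delta_1=a+b,\quad \lambda_2=ab,\quad \dd=0,\quad \theta=-a(a+b),\quad \gamma=\rho=2a,\quad \xi=2b.
$$
\end{lemma}

\begin{proof}
The section $t$ of $D$ cuts out $\Y_{1:1}$. On $\Y^\circ$ we have $A=\{f=0\}\subseteq\P(E)$, so
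$$
\pi_*\O_A/\O\cong R^1\pi_*\O_{\P(E)}(-2)\otimes YD^{-1}=YZ^{-1}.
$$
This gives $c_1(Y)=\lambda_1+\dd-\gamma$.

The normal bundle of $\Y_1$ is the tensor product of the two tangent lines at the node, so it has class $-a-b$. The function $w$ spans $\pi_*\O_A/\O$, so $\gamma=2a$. If $x_i$ is the differential supported on $C_i$, then $x_2^2$ spans $Y$. Finally, $z$ is nonzero at the node, where $\omega_C$ is trivialized by the residue, so $Z$ is trivial.
\end{proof}

\section{Computation of the Chow ring of \texorpdfstring{$\Rb_2$}{R2-bar}}

\subsection{Review of the tools}

All our stacks are quotient stacks, as one sees by framing pushforwards of powers of the log canonical bundle. We use the Chow groups of \cite{EG} and the following standard facts.

\begin{enumerate}
\item[(T1)] Call a stack a \emph{tower} over $\mathcal S$ if it is obtained from $\mathcal S$ by repeatedly passing to an affine bundle or an open substack. Pullback to a tower is surjective on Chow groups.
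\item[(T2)] An \emph{envelope} is a proper representable morphism along which every field-valued point lifts. Pushforward along an envelope is surjective.
\item[(T3)] Let $\mathcal S'\subseteq\mathcal S$ be a closed embedding of smooth stacks, whose normal bundle has top Chern class a non-zero-divisor. Then pushforward from $\mathcal S'$ is injective, and a class on $\mathcal S$ is determined by its restrictions to $\mathcal S'$ and $\mathcal S\smallsetminus\mathcal S'$. This follows from excision and the self-intersection formula; compare \cite{DV}.
\item[(T4)] The gerbe of square roots $U$ of a line bundle $Y$ on a smooth stack $\mathcal S$ is a $\Gm$-torsor over $\mathcal S\times B\Gm$. Its Chow ring is $\CH^*(\mathcal S)[c_1(U)]/(2c_1(U)-c_1(Y))$ \cite[Proposition 3.5]{CLI}.
\end{enumerate}

When computing over $\Y^\circ$ we always pull back to $\X$, which does not change Chow groups. We put $h=c_1(\O(1))$. On $\P(E)$ we have $h^2=\lambda_1h-\lambda_2$. If $r,s$ are classes on the base, then
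\begin{equation}\label{eqn: push}
\pi_*(rh-s)=r,\qquad \pi_*\big((\lambda_1-h)(rh-s)\big)=s .
\end{equation}

\subsection{The Chow ring of \texorpdfstring{$\Y$}{Y}}

\begin{lemma}\label{lemma: Chow open}
We have
$$
\CH^*(\Y^\circ)=\frac{\Z[\lambda_1,\lambda_2,\gamma,\dd]}{\big(\gamma(\gamma^2-\lambda_1^2+4\lambda_2),\ \xi\dd,\ 2\gamma\dd,\ \gamma\dd^2\big)}.
$$
\end{lemma}

\begin{proof}
The numerator is $\CH^*(BH)$, and we excise the three loci in \eqref{eqn: removed}. Let $d$ be the difference of the Chern roots of $E$, so that $d^2=\lambda_1^2-4\lambda_2$. The space of forms $f$ has Chern roots $\gamma-d,\gamma,\gamma+d$, so the locus $\{f=0\}$ gives the first relation.

The cone $\{\disc f=0\}$ has as an envelope the vector bundle over $\P(E)$ of forms with a chosen double root, because $\operatorname{char}k\ne2$. Imposing the vanishing of $f$ and then of its derivative, we find that this bundle has class $(2h+\gamma-\lambda_1)\gamma$. By \eqref{eqn: push}, the classes supported on the cone form the ideal
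\begin{equation}\label{eqn: disc}
\big(2\gamma,\ \gamma(\gamma-\lambda_1)\big).
\end{equation}
The second locus contributes $\dd$ times this ideal. The third is a linear subspace of class $\dd\, c_1(Y^3Z^{-2})=\dd(\xi-2\gamma)$. Since $\gamma-\lambda_1=\dd-\xi$, the result follows.
\end{proof}

\begin{proposition}\label{prop: Chow Y}
The ring $\CH^*(\Y)$ is the quotient $S$ of $\Z[\lambda_1,\lambda_2,\gamma,\delta_1,\dd,\theta]$ by \eqref{I1}--\eqref{I4}. Moreover, $c_1(Y)=\xi$ and $c_1(Z)=\lambda_1+\delta_1+\dd$.
\end{proposition}

\begin{proof}
The inclusion $j:\Y_1\to\Y$ satisfies (T3). By Lemmas \ref{lemma: restrictions} and \ref{lemma: Chow open}, the stated relations and the two formulas hold on $\Y^\circ$ and on $\Y_1$. For instance, \eqref{I3} holds on $\Y_1$ because $a^2=\lambda_1a-\lambda_2$, and \eqref{I4} restricts to
$$
(a+b)\big(2a(3a-b)-6a(a+b)+8ab\big)=0 .
$$
So there is a map $S\to\CH^*(\Y)$, and it induces an isomorphism $S/(\delta_1,\theta)\cong\CH^*(\Y^\circ)$. By \eqref{I1}--\eqref{I3}, the ideal $(\delta_1,\theta)\subseteq S$ is spanned by $\delta_1$ and $\theta$ over $\Z[\lambda_1,\lambda_2]$. These elements map to $j_*1$ and $j_*a$, which form a basis of $j_*\Z[a,b]$ over $\Z[\lambda_1,\lambda_2]$. The five lemma finishes the proof.
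\end{proof}

In particular
\begin{equation}\label{eqn: CH2}
\CH^2(\Y)=\Z\langle\lambda_1^2,\ \lambda_1\xi,\ \xi^2,\ \lambda_2,\ \lambda_1\delta_1,\ \lambda_1\dd,\ \theta\rangle\oplus(\Z/2)\,\gamma\dd .
\end{equation}

\subsection{An envelope for the unstable locus}\label{sec: envelope}

Let $\T=\Y\smallsetminus\Rb_2$, the locus where $F$ has a zero of order at least $3$. For $i=0,1,2$ define
$$
\T_i=\{(C,A,q)\ :\ q\in P\text{ is not the node},\ \ iq\subseteq A,\ \ (3-i)q\subseteq B\}.
$$
Since $B$ is closed in $P$ and misses the node, the projections $\tau_i:\T_i\to\Y$ are proper and representable. Their images cover $\T$. We also define the closed substack
$$
\T_{1,1}=\{2A\subseteq B\}\subseteq\T .
$$

\begin{lemma}\label{lemma: envelope}
If $\operatorname{char}k\ne3$, then $\T_0\sqcup\T_1\sqcup\T_2\sqcup\T_{1,1}\to\T$ is an envelope. In characteristic $3$, every field-valued point in the image of $\tau_1$ or $\tau_2$ still lifts.
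\end{lemma}

\begin{proof}
Consider a field-valued point in the image of $\tau_i$ and outside $\T_{1,1}$. Then $G\neq0$, so $B$ has degree $4$. There is exactly one geometric point $q$ as in the definition of $\T_i$: two of them would force $i=1$ and $B=2A$. So $q$ is defined over a purely inseparable extension, whose degree divides the multiplicities of $q$ in $A$ and in $B$. For $i=1,2$ the first multiplicity is $1$ or $2$. For $i=0$ the second is $3$ or $4$.
\end{proof}

We now describe these stacks over the two pieces of $\Y$.

Over $\Y^\circ$, each $\T_i$ is a tower over $\P(E)\to BH$. For $i=1,2$, the condition $iq\subseteq A$ says that $q\in\P(E)$ is a root of $f$ of order at least $i$. After that, $(3-i)q\subseteq B$ imposes $3-i$ independent linear conditions on $G$. The stack $\T_0$ lies over $\{t\ne0\}$, because over $\Y_{1:1}$ the divisor $B$ has degree $2$ on each component of $P$. There $P=\P(E)$, and we impose three independent conditions on a binary quartic. Similarly, $\T_{1,1}$ is a tower over $BH$: it is the locus where the image of $G$ in $R_4$ is a multiple of $y^2$, and it has codimension $4$.

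Over $\Y_1$, the stacks $\T_1$ and $\T_{1,1}$ are empty. The scheme-theoretic restrictions of $\T_2$ and $\T_0$ are quotients of $\mathbb A^4$ by $K$. If $w_0$ is the coordinate of $q$, they are given respectively by
\begin{gather*}
w^2+a_2w+a_4=(w-w_0)^2\ \text{ and }\ e_2=-w_0,\\
w^3+b_2w^2+b_4w+b_6=(w-w_0)^3 .
\end{gather*}

Each $\T_i$ is locally cut out by three equations in the smooth locus of $P$. The descriptions above therefore show that it is smooth of codimension $3$ and transverse to $\Y_1$. By (T1) and excision, $\CH^*(\T_i)$ is generated by $1$ and $h$ as a $\CH^*(\Y)$-module; the classes supported over $\Y_1$ are the pullbacks of $j_*\Z[a,b]$. Hence the image of $\tau_{i*}$ is the ideal generated by
$$
r_i=\tau_{i*}(1),\qquad s_i=\tau_{i*}(\lambda_1-h).
$$
Likewise, $\T_{1,1}$ contributes the ideal generated by its fundamental class.

\subsection{The classes of the triple points}

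\begin{lemma}\label{lemma: classes}
In $\CH^*(\Y)$ we have
\begin{align*}
r_2&=2\gamma\rho, & s_2&=4\lambda_2\gamma,\\
r_1+r_2&=8\lambda_1^2-16\lambda_2-2\xi^2, & s_1+s_2&=4\lambda_2\rho,\\
r_0&=6\xi^2, & s_0&=8\lambda_2(\xi-\delta_1)-4\lambda_2\gamma .
\end{align*}
\end{lemma}

\begin{proof}
By (T3), it is enough to check the formulas on $\Y_1$ and on $\Y^\circ$.

\smallskip\noindent\underline{Restriction to $\Y_1$}.
The stack $\T_2$ maps isomorphically onto $\{a_2=2e_2,\ a_4=e_2^2\}$, which has class $8a^2$. The divisor $\{w_0=0\}$ in $\T_0$ has torus-equivariant class $2b$, and it maps isomorphically onto $\{b_2=b_4=b_6=0\}$, which has class $48b^3$. Thus $j^*r_0=24b^2$. Away from the node, $x_i$ trivializes $\O(1)$ on the side of $C_i$, so $h=a$ on $\T_2$ and $h=b$ on $\T_0$. We obtain
\begin{equation}\label{eqn: j r}
j^*(r_2,s_2)=(8a^2,8a^2b),\qquad j^*(r_1,s_1)=(0,0),\qquad j^*(r_0,s_0)=(24b^2,24ab^2).
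\end{equation}
By Lemma \ref{lemma: restrictions}, this agrees with the statement.

\smallskip\noindent\underline{Restriction to $\Y^\circ$}.
Here $c_1(Z)=\xi+\gamma$. On $P$, the sections $y$ and $G$ belong to line bundles of classes $2h-\xi$ and
$$
g=4h-\xi-2\gamma .
$$
By \eqref{eqn: omega}, each Hasse derivative along $P$ adds $\xi+\gamma-2h$ to the class. So the derivative of $y$ has class $\gamma$, and the first two derivatives of $G$ have classes $2h-\gamma$ and $\xi$.

We push forward to $\P(E)$. The class of $A$ is $2h+\gamma-\lambda_1$. The pushforward of $[B]$ equals $g$ over $\{t\ne0\}$, so it differs from $g$ by a multiple of $\dd$. This difference is killed by $\xi$. Therefore the pushforwards of the $\T_i$ are
$$
[\T_2]=\gamma\, g[A],\qquad [\T_1]=(2h-\gamma)\,g[A],\qquad [\T_0]=\xi(2h-\gamma)\,g .
$$
On $\Y^\circ$ we have $\xi+2\gamma=\rho+2\dd$. Lemma \ref{lemma: Chow open} gives $\dd(\xi+2\gamma)=0$ and
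$$
\gamma\xi\rho=\gamma\big(\lambda_1^2-(\gamma-\dd)^2\big)=\gamma(\lambda_1^2-\gamma^2)=4\lambda_2\gamma .
$$
Expanding with $h^2=\lambda_1h-\lambda_2$, we get
\begin{align*}
g[A]&=(4h-\xi-2\gamma)(2h+\dd-\xi)=2\rho h+\xi\rho-8\lambda_2,\\
[\T_2]&=2\gamma\rho\,h-4\lambda_2\gamma,\\
[\T_1]+[\T_2]&=2h\,g[A]=\big(2\rho(2\lambda_1+\xi)-16\lambda_2\big)h-4\lambda_2\rho,\\
[\T_0]&=\xi(8\lambda_1-8\gamma-2\xi)h-8\lambda_2\xi+\gamma\xi\rho=6\xi^2h-(8\lambda_2\xi-4\lambda_2\gamma).
\end{align*}
Since $2\rho(2\lambda_1+\xi)=8\lambda_1^2-2\xi^2$, we conclude by \eqref{eqn: push}.
\end{proof}

\begin{lemma}\label{lemma: two cusps}
The class $[\T_{1,1}]$ lies in the ideal $I'=(r_1,s_1,r_2,s_2)$.
\end{lemma}

\begin{proof}
We first work on $\Y^\circ$. The stack $\T_{1,1}$ is the zero locus of a regular section of $\pi_*\O_{2A}(B)$. Hence $[\T_{1,1}]=c_2(V_1)c_2(V_2)$, where $V_1=\pi_*\O_A(B)$ and $V_2=\pi_*\O_A(B-A)$.

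Let $L$ be a line bundle on $\P(E)$ of class $m(2h-\lambda_1)+e$, with $m\geq1$ and $e$ pulled back from the base. Multiplication by $f$ presents $\pi_*(L|_A)$ as the quotient of a bundle with Chern roots $e+id$, $|i|\le m$, by a bundle with Chern roots $e-\gamma+id$, $|i|\le m-1$. Therefore
$$
c_2\big(\pi_*(L|_A)\big)=e^2+(2m-1)e\gamma+m(2m-1)\gamma^2-m^2(\lambda_1^2-4\lambda_2).
$$
For $V_1$ we have $(m,e)=(2,\rho-2\gamma)$, and for $V_2$ we have $(m,e)=(1,\lambda_1-2\gamma)$. So
$$
c_2(V_1)=\rho(\rho-\gamma)+4(\gamma^2-\lambda_1^2)+16\lambda_2,\qquad c_2(V_2)=3\gamma(\gamma-\lambda_1)+4\lambda_2 .
$$
By Lemma \ref{lemma: Chow open}, $4(\gamma^2-\lambda_1^2)=(2\dd-4\xi)\rho$. By Lemma \ref{lemma: classes}, $16\lambda_2\equiv2\rho(2\lambda_1+\xi)$ modulo $I'$. So $c_2(V_1)$ is a multiple of $\rho$ modulo $I'$. On the other hand,
$$
\rho\,c_2(V_2)=3\gamma(\gamma^2-\lambda_1^2)+4\lambda_2\rho=-12\lambda_2\gamma+4\lambda_2\rho\in I'.
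$$
This proves the claim on $\Y^\circ$.

It follows that $[\T_{1,1}]-j_*p\in I'$ for some $p\in\Z[a,b]$. Since $\T_{1,1}$ misses $\Y_1$, formula \eqref{eqn: j r} shows that $8a^2$ divides $(a+b)p$, and hence divides $p$. Thus $j_*p=r_2\cdot j_*(p/8a^2)\in I'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{sec: proof main}

If $\operatorname{char}k\ne3$, then excision and Lemmas \ref{lemma: envelope} and \ref{lemma: two cusps} show that $\CH^*(\Rb_2)$ is the quotient of $\CH^*(\Y)$ by the six classes $r_i,s_i$. By Lemma \ref{lemma: classes}, these generate the same ideal as \eqref{I5}. Proposition \ref{prop: Chow Y} gives the result.

Suppose that $\operatorname{char}k=3$. Only the contribution of the reduced image $\overline\T_0$ of $\tau_0$ has to be recomputed. (A similar failure of envelopes, caused by inseparability, is pointed out in \cite{CLI}.) The cubes of linear forms span a rank $2$ subbundle $E^{(3)}\subseteq\Sym^3E$. Let $\P'$ be the bundle of lines in $E^{(3)}$. Over $\{t\neq0\}$, let $\T_0'$ parametrize points of $\Y$ together with an element of $\P'$ dividing $G$. It is a tower over $\P'$. For $G\ne0$ the divisor $3q$ is unique and is defined over the field of definition of $G$. So $\T_0'$ is a birational envelope of $\overline\T_0\cap\Y^\circ$.

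Over $\Y^\circ$, the stack $\T_0$ is the pullback of $\T_0'$ along the cubing map $\P(E)\to\P'$, which is finite and flat of degree $3$. This has two consequences. First, $3[\overline\T_0]=r_0=6\xi^2$, so $[\overline\T_0]=2\xi^2$ by \eqref{eqn: CH2}. Second, the pushforward of $h$ to $\P'$ has degree $1$ on the fibers, so together with $1$ it generates $\CH^*(\P')$ over the base. Hence the Chow group of $\overline\T_0\cap\Y^\circ$ is generated, as a module, by its fundamental class and by $\tau_{0*}h$.

Finally, the reduction of $\overline\T_0\cap\Y_1$ is the linear subspace $\{b_2=b_4=0\}$. Its class is $8b^2=j^*(2\xi^2)$, so it contributes only multiples of $2\xi^2$. The classes supported on $\overline\T_0$ therefore form the ideal $(2\xi^2,s_0)$. \qed

\section{Computation of the Chow ring of \texorpdfstring{$\Rb_{2,1}$}{R21-bar}}

\subsection{Construction of the universal cover}

Let $\widetilde\Y\to\Y$ be the gerbe of square roots $U$ of $Y$, and set $\nu=c_1(U)$. Over smooth curves, the Prym cover is classically a fiber product of two double covers of $\P^1$; see \cite{CLIII}. We extend this construction to $\widetilde\Y$.

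The total space of $P$ is smooth. Let $P_1\subseteq P$ be the divisor over $\Y_1$ formed by the components that contain $A$. The tautological section of $\O(2)\otimes Y^{-1}$ cuts out $A$ over $\Y^\circ$ and restricts to $x_2^2$ over $\Y_1$. Its divisor is therefore $A+2P_1$. Put
$$
L_A=\O(1)\otimes U^{-1}(-P_1),\qquad L_B=\O(3)\otimes Z^{-1}\otimes L_A^{-1}.
$$
The equation $1_A$ of $A$ is a section of $L_A^2$, and $G$ is a section of $L_B^2$. Define
$$
\C=\{(u,v)\in L_A\oplus L_B\ :\ u^2=1_A,\ v^2=G\}.
$$
This is a flat family of curves over $\widetilde\Y$. The map $z=uv$ identifies $C$ with its quotient by $\iota(u,v)=(-u,-v)$, and is \'etale away from $A\cap B$. If $C$ is stable, a point of $A\cap B$ is simple on both $A$ and $B$. Over it lies a node whose branches are preserved by $\iota$. So over $\Rb_2$ we obtain an admissible cover.

The resulting map $\widetilde\Y|_{\Rb_2}\to\Adm_0$ is a map over $\Rb_2$, as can be checked over the dense open $\R_2$ by Lemma \ref{lemma: normalization}. It sends $-1\in\mathrm{Aut}(U)$ to $\iota$, so it is an isomorphism of $\mu_2$-gerbes. The section $u$ identifies $U$ with the bundle of anti-invariant differentials. Now (T4) gives the first formula of Theorem \ref{thm: pointed}.

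Moreover, $\Rb_{2,1}$ is the restriction of $\C$ to $\Rb_2$. We have $\psi=c_1(\O(1))$, and Proposition \ref{prop: Chow Y} and \eqref{eqn: omega} give
\begin{equation}\label{eqn: alpha beta}
c_1(L_A)=\alpha,\qquad c_1(L_B)=\beta,\qquad c_1(\omega_P)=\psi-\alpha-\beta .
\end{equation}

\subsection{The Chow ring of \texorpdfstring{$\C$}{C}}

Let $\C^\circ$ be the part of $\C$ over $\Y^\circ$. On it $\delta_1=\theta=\phi=0$ and $\gamma=\lambda_1+\dd-2\nu$.

\begin{lemma}\label{lemma: C open}
The stack $\C^\circ$ is smooth. Its Chow ring is the quotient of $\Z[\lambda_1,\lambda_2,\nu,\dd,\psi]$ by
$$
\kappa(\psi-\nu),\quad \kappa(\psi-\gamma),\quad 2\kappa\psi,\quad \gamma\dd,\quad \xi\dd,\quad 2\alpha(\psi+\alpha-\beta)(\psi-\beta).
$$
\end{lemma}

\begin{proof}
Over $B(\GL_2\times\Gm^2)$, with standard representations $E,U,D$, consider
$$
\mathcal W=\{([x:u],f,t,v,G)\ :\ f(x)=tu^2,\ \ G(x,u^2)=v^2\}.
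$$
The first equation is a nonzero linear condition on $(f,t)$, and the second is an affine condition on $G$ with nonzero linear part. So $\mathcal W$ is an iterated affine bundle over $\P(E\oplus U)$. Its Chow ring is the quotient of the polynomial ring by $\kappa(\psi-\nu)$, and it is torsion-free. We must excise the preimage of \eqref{eqn: removed}.

The locus $\{x=0\}$ has class $\kappa$. On it $t=0$ and $cu^4=v^2$, while $f$ and $v$ are free. We remove $\{\disc f=0\}$ and $\{v=0\}$ from it. By \eqref{eqn: disc}, this gives the relations $2\kappa\gamma$, $\kappa\gamma(\gamma-\lambda_1)$ and $\kappa\beta=\kappa(\psi-\gamma)$.

In $\{x\ne0\}$ there remain three loci. Each is a tower over $\P(E\oplus U)$ or over its hyperplane $\{u=0\}$, so each contributes only the class of its closure.
\begin{itemize}
\item The locus $\{u=0,\ f=0\}$. On $\{u=0\}$ we have $f(x)=0$, and we impose the vanishing of two derivatives of $f$ along $\P(E)$. The class is $\alpha\gamma(\gamma+\lambda_1-2\psi)$.
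\item The locus where $t=0$ and $x$ is a double root of $f$. Among forms vanishing at $x$, the discriminant is the square of the derivative at $x$. So the complete intersection $\{t=\disc f=0\}$, of class $2\gamma\dd$, is twice the closure of this locus. The class is $\gamma\dd$.
\item The locus $\{t=c=0\}$, of class $\dd(\xi-2\gamma)$.
\end{itemize}
In the last two cases the complete intersection has no component inside $\{x=0\}$, because it meets that locus in codimension $3$ in $\mathcal W$.

The relation $\kappa\gamma(\gamma-\lambda_1)=\kappa\gamma(\dd-2\nu)$ follows from the others. Finally, on $\C^\circ$ we have $\psi+\alpha-\beta=\gamma$ and $2(\psi-\beta)=\gamma+\lambda_1+\dd-2\psi$, which puts the remaining relation in the stated form.
\end{proof}

Over $\Y_1$, the stack $\C$ has three strata: the preimages $\C_1,\C_2$ of the affine curves \eqref{eqn: cubics}, and the preimage $\N$ of the node. Since $Y$ is spanned by $x_2^2$, the gerbe $\widetilde\Y$ restricts to $\Y_1\times B\mu_2$. On $\C_2$ and $\N$, the nonvanishing section $u$ removes the factor $B\mu_2$. So $\N\cong\Y_1$, and $\C_2$ is the quotient by $K$ of an affine space, obtained by eliminating $b_6$. The stratum $\C_1$ is given by
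$$
u^2=w^2+a_2w+a_4,\qquad v^2=w+e_2 .
$$
Eliminating $a_4$ and $e_2$ presents it as the quotient of an affine space by $K\times\mu_2$.

It follows that $\C$ is smooth along $\C_1$ and $\C_2$. It is smooth along $\N$ because there it is \'etale over $P$. The Chow rings of the strata, the top Chern classes of their normal bundles and the restrictions of our classes are as follows.
$$
\begin{array}{c|c|c|ccccc}
 & \CH^* & c_{\mathrm{top}} & \psi&\nu&\phi&\alpha&\kappa\\ \hline
\C_1 & \Z[a,b,\nu]/(2\nu-2b) & -a-b & a&\nu&0&2a+b-\nu&0\\
\C_2 & \Z[a,b] & -a-b & b&b&-a-b&0&0\\
\N & \Z[a,b] & ab & 0&b&-a&0&0
\end{array}
$$
Here $\phi|_\N=-a$ because the normal direction to $\overline{\C}_2$ at the node is the tangent line of $C_1$.

\begin{proposition}\label{prop: Chow C}
The ring $\CH^*(\C)$ is the quotient $S'$ of $\CH^*(\widetilde\Y)[\psi,\phi]$ by \eqref{J1}--\eqref{J3}.
\end{proposition}

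\begin{proof}
The three top Chern classes are non-zero-divisors. By (T3), a class is determined by its restrictions to $\C^\circ,\C_1,\C_2,\N$. The relations vanish on these strata by Lemmas \ref{lemma: restrictions} and \ref{lemma: C open} and the table; for the last one, note that $2(\psi-\beta)=2(b-\nu)=0$ on $\C_1$. So there is a map $S'\to\CH^*(\C)$. By Lemma \ref{lemma: C open} it induces an isomorphism $S'/(\delta_1,\theta,\phi)\cong\CH^*(\C^\circ)$.

We claim that every element of the ideal $(\delta_1,\theta,\phi)\subseteq S'$ has the form
\begin{equation}\label{eqn: normal form}
j_*p_1+\phi\,p_2+\phi(\psi-\nu)\,p_3,\qquad p_1\in\Z[a,b,\nu]/(2\nu-2b),\quad p_2,p_3\in\Z[\lambda_1,\nu].
\end{equation}
Indeed, by \eqref{J1} and the relations $\kappa\phi=0$ and $\xi=2\nu$, each of $\dd,\delta_1,\gamma,\phi,\lambda_2,\theta$ acts on $\phi S'$ as a polynomial in $\lambda_1,\nu,\psi$. Moreover, $\psi^2$ acts as $\psi\nu$. This accounts for $\phi S'$. Modulo $\phi$, we have $\psi\delta_1=\theta$, and then $\kappa\delta_1=0$ gives $\psi\theta=\lambda_1\theta-\lambda_2\delta_1$. So, modulo $\phi$, the elements $j_*p_1$ form an ideal. This proves the claim.

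The element \eqref{eqn: normal form} restricts to $-(a+b)p_1$ on $\C_1$. If $p_1=0$, it restricts to $-(a+b)p_2$ on $\C_2$. If also $p_2=0$, it restricts to $ab\,p_3$ on $\N$. On the last two strata, $\Z[\lambda_1,\nu]$ maps isomorphically onto $\Z[a,b]$. Applying (T3) one stratum at a time, we see that every class vanishing on $\C^\circ$ is the image of exactly one expression \eqref{eqn: normal form}. The five lemma concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm: pointed}}

We have to remove from $\C$ the preimage of $\T$. We show that the resulting ideal is generated by \eqref{J4} and by the pullbacks of the classes supported on $\T$. The theorem then follows from Proposition \ref{prop: Chow C} and Theorem \ref{thm: main}.

\smallskip\noindent\underline{The marking is a triple point}.
Denote Hasse derivatives along $P$ by primes, and consider the closed substacks
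$$
\Sigma_2=\{u=v=1_A'=0\},\qquad \Sigma_1=\{u=v=G'=0\},\qquad \Sigma_0=\{v=G'=G''=0\}.
$$
They miss the node of $P$. As in \S\ref{sec: envelope}, their restrictions to $\C^\circ$ are towers over $\{u=0\}\subseteq\P(E\oplus U)$, or over $\P(E\oplus U)$ in the case of $\Sigma_0$. Over $\Y_1$, the only nonempty intersections are
\begin{align*}
\Sigma_2\cap\C_1&=\{u=v=2w+a_2=0\},\\
\Sigma_0\cap\C_2&=\{z=3w^2+2b_2w+b_4=3w+b_2=0\}.
\end{align*}
Both are quotients of affine spaces and have codimension $3$ in their strata. Hence the $\Sigma_i$ are smooth of codimension $3$, and $\CH^*(\C)\to\CH^*(\Sigma_i)$ is surjective. So they contribute the ideal generated by their fundamental classes. By \eqref{eqn: alpha beta}, these classes are the three elements of \eqref{J4}.

From now on we work on $\C'=\C\smallsetminus(\Sigma_0\cup\Sigma_1\cup\Sigma_2)$.

\smallskip\noindent\underline{Other points over $\Y^\circ$}.
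Let $\mathcal S$ be one of $\T_0,\T_1,\T_2$, restricted to $\Y^\circ$. We claim that $\C'\times_\Y\mathcal S$ is a tower over $\P(E\oplus U)\times\P(E)$. The image $p\in P$ of the marking differs from $q$. So the equation $f(x)=tu^2$ is independent of the linear conditions on $f$ that define $\mathcal S$. Likewise, $G(p)=v^2$ is independent of the conditions on $G$ at $q$. Indeed, $R_4$ separates subschemes of length $3$ on every conic, and of length $4$ on a smooth one. This proves the claim.

The same argument applies to $\T_0'$ in characteristic $3$, with $\P'$ in place of $\P(E)$. For $\mathcal S=\T_{1,1}$ we have $u\ne0$ and $G=cy^2$ in $R_4$. The two equations then determine $t$ and $c$, and we get a tower over $\P(E\oplus U)$.

In every case, the Chow group of $\C'\times_\Y\mathcal S$ is generated over $\CH^*(\C)$ by pullbacks from $\mathcal S$. Envelopes are stable under base change. By flat base change and the projection formula, the Chow group of $\C'|_\T$ is therefore generated over $\CH^*(\C)$ by pullbacks from $\T$, modulo cycles lying over $\Y_1$.

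\smallskip\noindent\underline{Other points over $\Y_1$}.
The reduction of $\T\cap\Y_1$ has two components, on which $C_1$ or $C_2$ is cuspidal. Let $\mathcal K$ be one of them. Its class is $j^*r$, where $r$ is $r_2$ or $[\overline\T_0]$. We claim that the preimage of $\mathcal K$ in each of $\C_1\cap\C'$, $\C_2\cap\C'$ and $\N$ is smooth, with Chow ring generated by $a,b,\nu$.

If the marking is not on the affine cuspidal curve, this preimage is again a quotient of an affine space. On a cuspidal $C_1$ we have $u=\pm v^2$ with $v\ne0$, and $\mu_2$ exchanges the two signs. On a cuspidal $C_2$ we use the coordinate $z/(w-w_0)$, or we eliminate $b_6$ in characteristic $3$. In these cases we obtain the quotient by $K$ of an open subset of an affine space. This proves the claim.

By the table, $a,b,\nu$ are restrictions of classes on $\C$. So each of these preimages contributes only the class of its closure. That class is $r$ times the class of the closure of the stratum, and it lies in the ideal generated by the pullbacks from $\T$. \qed

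\section{More marked points}\label{sec: range}

In this section $k=\mathbb C$ and all strata are reduced.

\begin{definition}
A quotient stack $\mathcal S$ is \emph{small} if all the groups $\CH_i(\mathcal S\times\mathcal S')$ are finitely generated whenever all the groups $\CH_i(\mathcal S')$ are.
\end{definition}

This is modeled on the Chow--K\"unneth generation property, as used in \cite{CaLa}. The stacks $B\GL_r$ are small. Smallness is preserved by products and by passing to open substacks, and a stack stratified by small stacks is small. An affine or projective bundle is small if and only if its base is. The description in (T4) shows that gerbes of square roots over small stacks are small; in particular $B\mu_2$ is small.

\subsection{Curves of genus one}

The use of plane cubics in the next proof follows Belorousski \cite{Bel}; see also \cite{BF}.

\begin{lemma}\label{lemma: genus one}
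Let $\mathcal E$ be the universal curve over the stack of smooth elliptic curves $(X,O)$, or over the stack of triples $(X,O,T)$ with $T$ of order $2$. The fiber power $\mathcal E^m$ is small for $m\le5$.
\end{lemma}

\begin{proof}
For $m=0$ we use the Weierstrass forms \eqref{eqn: cubics}. Let $m\ge1$ and argue by induction. Call the points $p_1,\dots,p_m$ and set
$$
L=2O+p_1,\qquad \Gamma=2O+2T+p_1+\dots+p_m,
$$
omitting $T$ in the first case. Each locus where two of $O,T,p_1,\dots,p_m$ coincide is a copy of $\mathcal E^{m-1}$. We have $\deg\Gamma\le9$. When equality holds, the locus $\Gamma\sim3L$ is also a copy of $\mathcal E^{m-1}$, since this relation determines $p_5$.

On the complement of these loci, embed $X$ as a plane cubic by $L$. The subscheme $\Gamma\subseteq\P^2$ is determined by its points, because the tangent lines at $O$ and $T$ pass through $p_1$. It imposes independent conditions on cubics, because $H^1(X,\O(3L-\Gamma))=0$. Conversely, on a smooth cubic containing such a subscheme, the divisors $2O+p_1$ and $2T+p_1$ are cut out by lines, so we recover data of the same kind.

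The complement is therefore open in a projective bundle over an open substack of $[(\P^2)^{N}/\mathrm{PGL}_3]$, where $N$ is the number of points. The latter stack is an iterated projective bundle over $[\P^2/\mathrm{PGL}_3]=B(\mathbb G_a^2\rtimes\GL_2)$, which is small.
\end{proof}

\subsection{Curves with chosen points, nodes and branches}

\begin{lemma}\label{lemma: decorated}
Let $\mathcal D$ parametrize points $(C,A)$ of $\Rb_2$ together with $m_0$ distinct smooth points of $C$, $m_1$ distinct nodes, and a branch at each of the first $m_2$ of these nodes. If $m_0+m_1+m_2\le5$, then $\mathcal D$ is small.
\end{lemma}

\begin{proof}
\underline{Curves with a separating node}.
If the data do not distinguish the two sides of the node, the stratum is $\Delta_{1:1}$, which is small by Lemma \ref{lemma: open piece}. Otherwise it is a disjoint union of products of two factors. Each factor parametrizes a stable Weierstrass cubic, with or without a chosen root, carrying part of the data. Where the cubic is smooth, the factor is open in some $\mathcal E^m$ with $m\le 5$. The smooth points of a nodal cubic other than its origin form an open subset of $\mathbb A^1$, on which the automorphism group $\mu_2$ acts linearly. So, where the cubic is nodal, the components of the factor are open in $[\mathbb A^m/\mu_2]$, or in $\mathbb A^m$ if a branch is chosen. All these stacks are small.

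\smallskip\noindent\underline{Curves without a separating node}.
Here $C$ is $z^2=fG$ over $\P(E)$, and $(f,G)$ varies in an open subset of a representation of $\GL_2\times\Gm$. Stratify by the orders of vanishing of $f$ under the chosen nodes, and divide $f$ and $G$ by the corresponding linear factors. This gives the partial normalization
$$
z^2=\bar f\,\bar G,\qquad \deg \bar f+\deg \bar G=6-2m_1 .
$$
The smooth points and the branches are $m_0+m_2$ distinct points of this curve. Stratify by which of them have the same image in $\P(E)$. Two such points are conjugate, so we may drop one. We are left with $N\le5-m_1$ points $(x_i,z_i)$, where the $x_i$ are distinct.

The positions of the chosen nodes and of the $x_i$ vary in an open substack of an iterated projective bundle over $B(\GL_2\times\Gm)$. Over this small stack, $\bar f$, $\bar G$ and the $z_i$ vary in vector bundles, subject to open conditions and to
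\begin{equation}\label{eqn: points}
z_i^2=\bar f(x_i)\,\bar G(x_i),\qquad i=1,\dots,N .
\end{equation}
Exchanging $\bar f$ and $\bar G$ if necessary, assume that $\deg \bar f\le\deg \bar G=e$. Then $e\ge3-m_1$, so $N\le e+2$, and equality forces $\deg \bar f=e$.

Stratify by the set of indices with $\bar f(x_i)=0$. These are independent linear conditions on the nonzero form $\bar f$, and they force $z_i=0$. If at most $e+1$ indices remain, their equations are independent affine conditions on $\bar G$, and the stratum is small.

In the remaining case, $N=e+2$, $\deg\bar f=e$ and no $\bar f(x_i)$ vanishes. The ratios $\sigma_i=z_i/\bar f(x_i)$ then lie in a single line bundle on the base, and \eqref{eqn: points} becomes the linear system
$$
\bar G(x_i)=\sigma_i^2\,\bar f(x_i)
$$
in $(\bar f,\bar G)$. The values of a form of degree $e$ at the $e+2$ points $x_i$ satisfy exactly one linear relation, and all its coefficients are nonzero. So the system has rank $N$, except when $\sigma_1^2=\dots=\sigma_N^2$, where it has rank $N-1$. The exceptional locus is stratified by $\{\sigma=0\}$ and the loci $\{\sigma_i=\pm\sigma_1\ne0\}$. These strata and their complement are small, and over each of them the solutions form a vector bundle.
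\end{proof}

\subsection{Proof of Theorem \ref{thm: range}}

\underline{The case $n\le5$}.
For $n=0$ we use Theorem \ref{thm: main}, so let $n\ge1$. Given a point of $\Adm_n$, let $C\to C_0$ be the contraction that forgets all the markings. The fiber through a marking is that marking alone or a tree of rational curves. Stratify $\Adm_n$ by recording
\begin{itemize}
\item which markings lie in the same fiber;
\item whether each such fiber lies over a smooth point, an unramified node or a ramified node;
\item the marked dual graphs of the trees, the two attaching points over a node being unordered.
\end{itemize}

Fix a stratum. From each fiber over a smooth point, keep one marking. A tree over a node contains a chain of components joining the two branches. If this chain has length one, keep one marking of the tree. Otherwise keep two, one on or hanging from each end component. Forgetting the other markings maps our stratum to a stratum $\mathcal S_0$ of $\Adm_{m_0+m_1+m_2}$. Here $m_0$ counts the smooth points, $m_1$ the nodes, and $m_2$ the chains of length at least two.

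Recall that $\Adm_{i+1}=[\widetilde C/\iota]$ over $\Adm_i$. This stack agrees with $C$ away from the ramified nodes. Along a section of ramified nodes, its reduction is the product of the base with $B\mu_2$. Adding the kept markings one at a time amounts to choosing $m_0$ smooth points, then $m_1$ nodes, and then $m_2$ branches. Thus $\mathcal S_0$ is the product of a power of $B\mu_2$ with an open substack of $\mathcal D\times_{\Rb_2}\Adm_0$. It is small by Lemma \ref{lemma: decorated}.

Now restore the other markings one at a time. Each is placed at a marking, at a node on one of the trees, or at a non-special point of a component of a tree. The stratum specifies this marking, node or component uniquely. Indeed, the only possible symmetry exchanges the attaching points of a chain of length one, and no marking is placed at those points. So each step is an isomorphism, a product with $B\mu_2$, or the passage to an open substack of a $\P^1$-fibration. This fibration has a section, given by a special point leading to a marking, so it is a projective bundle. Hence every stratum is small.

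It follows that the Chow groups of $\Adm_n=\Rb_{2,n}\times B\mu_2$ are finitely generated in each degree, and so are their direct summands $\CH^i(\Rb_{2,n})$. Write $\Rb_{2,n}=[X/\GL_r]$. The quotient of $\CH^*(\Rb_{2,n})$ by the Chern classes $c_1,\dots,c_r$ is $\CH^*(X)$, which vanishes in large degrees. So $\CH^*(\Rb_{2,n})$ is a finite module over $\Z[c_1,\dots,c_r]$.

\smallskip\noindent\underline{The case $n\ge6$}.
Pushforward along $\Rb_{2,n}\to\Rb_{2,6}$ is surjective on rational Chow groups, so we may take $n=6$. Define $\Rb_{1,7}$ as in genus $2$. Attaching an elliptic tail with the trivial cover gives a divisor
$$
i:\Rb_{1,7}\times\Mb_{1,1}\to\Rb_{2,6}.
$$
This map is a closed embedding, because a cover that is trivial over two such tails is disconnected. Its normal bundle is the tensor product of the two tangent lines at the node. So, for a zero-cycle $\zeta$ on $\Rb_{1,7}$, the class $i^*i_*(\zeta\times[\Mb_{1,1}])$ pushes forward to $-\zeta/24$. Hence $\CH_0(\Rb_{1,7})\otimes\mathbb Q$ injects into $\CH_1(\Rb_{2,6})\otimes\mathbb Q$.

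That the first of these spaces is infinite-dimensional is a standard consequence of the existence of a cusp form (compare \cite{BF,CR}); we recall the argument. The coarse space of $\Rb_{1,7}$ is birational to the $7$-dimensional Kuga--Sato variety of $\Gamma_0(2)$. Cusp forms of weight $8$ give holomorphic $7$-forms on its smooth projective models \cite{Sho}, and $\eta(\tau)^8\eta(2\tau)^8$ is a nonzero one. A smooth projective variety whose $\CH_0\otimes\mathbb Q$ is supported on a proper closed subset has no holomorphic form of top degree \cite{BS}. By excision, $\CH_0\otimes\mathbb Q$ of every dense open subset of such a model is therefore infinite-dimensional. By excision again, so is $\CH_0(\Rb_{1,7})\otimes\mathbb Q$. \qed

\section{Comparison with \texorpdfstring{$\R_2$ and $\Mb_2$}{R2 and M2-bar}}

Our class $\gamma$ restricts to the negative of the class $\gamma$ of \cite{CIL}. The sign is immaterial on $\R_2$, where this class is $2$-torsion.

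\begin{corollary}\label{cor: open}
Formula \eqref{eqn: CIL} holds over every field of characteristic different from $2$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm: main}, the classes $\lambda_1,\lambda_2,\gamma$ generate $\CH^*(\R_2)$. Over $\R_2$ the form $fG$ has no double root. In the notation of Lemma \ref{lemma: classes}, the classes $\gamma[A]$, $g[A]$ and $(2h-\gamma)g$ therefore vanish on $\P(E)$. Their coefficients are
$$
2\gamma,\quad \gamma(\gamma-\lambda_1),\quad 2(\lambda_1+\gamma),\quad \lambda_1^2-\gamma^2-8\lambda_2,\quad 6\xi,\quad \gamma(\gamma+\lambda_1)-8\lambda_2,
$$
and these generate the ideal in \eqref{eqn: CIL}.

It remains to exclude further relations. In positive degrees, the ring in \eqref{eqn: CIL} is spanned by the classes $\lambda_2^m$, which are killed by $8$, and the classes $\xi\lambda_2^m$ and $\gamma^l\lambda_2^m$ with $l\geq1$, which are killed by $2$. We restrict to the stabilizers of two points.

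The group $\mu_8$ acts on $z^2=x(x^4-1)$ by $(x,z)\mapsto(\zeta^2x,\zeta z)$, preserving $A=\{0,\infty\}$. This maps $(\lambda_1,\lambda_2,\gamma)$ to $(4s,3s^2,0)$ in $\Z[s]/(8s)$. The group $\mu_2^2$ acts by signs on $z^2=(x^2-1)(x^4+1)$, preserving $A=\{\pm1\}$. This maps $(\lambda_1,\lambda_2,\gamma)$ to $(s+s',ss',s+s')$ in $\Z[s,s']/(2s,2s')$. In a homogeneous relation, the first map shows that the term in $\lambda_2^m$ or $\xi\lambda_2^m$ is zero. The second then shows that all the other terms are zero.
\end{proof}

\begin{remark}
Put $\delta=\delta_1+\dd$. The four relations of $\CH^*(\Mb_2)$ found in \cite{Lar} were not used above, and they provide a check. In $\CH^*(\Y)$ they become
\begin{align*}
24\lambda_1^2-48\lambda_2&=3(r_1+r_2)+r_0, & 2\delta(\delta+\lambda_1)&=2\gamma\dd=0,\\
20\lambda_1\lambda_2-4\delta\lambda_2&=3(s_1+s_2)+s_0, & \delta^2(\delta+\lambda_1)&=\gamma\dd^2=0.
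\end{align*}
\end{remark}

\begin{remark}
By Theorem \ref{thm: main}, the Picard group of $\Rb_2$ is free on $\lambda_1,\gamma,\delta_1,\dd$. Using \eqref{eqn: CH2}, we also find
$$
\CH^2(\Rb_2)\cong\Z^4\oplus(\Z/2)^3\oplus\Z/24,
$$
with $\Z/8$ in place of $\Z/24$ in characteristic $3$. The last summand is generated by $\lambda_1^2-2\lambda_2$. The three summands of order $2$ are generated by $\gamma\dd$, $\gamma\rho$ and $\xi^2-4(\lambda_1^2-2\lambda_2)$.
\end{remark}

\end{document}
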